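# An exactly calibrated and asymptotically optimal null stream statistic for strongly lensed gravitational waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The images of a strongly lensed gravitational wave share a joint null stream. This has been turned into a search by inserting waveforms from parameter estimation, because on the data themselves the null energy is dominated by noise. We construct a null stream statistic that acts on the noisy data and needs no parameter estimation. In stationary Gaussian noise, its distribution for lensed images is known exactly, for any waveform and any signal-to-noise ratio (SNR). We derive its false alarm probability at high SNR and prove that no search with a waveform independent efficiency does better, including the leading constant. For non-spinning binaries in 4 s of data, this limiting false alarm probability is over $10^4$ times lower than that of the null energy. For elliptically polarized signals, and noise curves that agree in shape within a factor of two, it is within a factor of about 1.5 of the bound for searches that know the waveform model exactly. All results are analytic.

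## 1 Introduction

A galaxy or cluster near the line of sight can split a gravitational wave (GW) into several images, which arrive at different times with the same frequency evolution [1, 2]. A search must retain such images while rejecting the far more numerous unrelated events that look alike by chance [3]. We call the probability of accepting lensed images the *efficiency*, and that of accepting unrelated events the *false alarm probability* (FAP).

The most sensitive searches compute a Bayes factor from joint parameter estimation (PE) [4, 5] or from single-event posteriors [6, 7]. They rely on a waveform model, whose errors can cause true images to be dismissed [8]. Cheaper methods include a template-based $\chi^2$ [9] and cross-correlation [10, 11]. The closest work to ours is that of Heynen, Roy and Janquart [12], who introduced the joint null stream of lensed images. They evaluated it on maximum likelihood waveforms from PE and showed with injections that it separates most lensed pairs from unrelated ones. They left open how to obtain a sensitive, waveform independent statistic from the noisy data.

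Here we give such a statistic and show that it is optimal at high SNR. It uses a coarse template bank to decide where to look in the null stream. A wrong template can raise the FAP, but it cannot lower the guaranteed efficiency. To our knowledge, neither the optimal FAP of a waveform independent lensing search nor a statistic attaining it was known.

We borrow several statistical ideas. Conditioning on a sufficient statistic is classical [13], and our use of it follows work on weak instruments in econometrics [14–16]. The treatment of the sky and lensing parameters follows [17, 18], and the lower bounds use Le Cam's method of limit experiments [19].

Sections 2 and 3 recall strong lensing and the joint null stream. Section 4 defines the statistic and derives its distribution. Section 5 derives its FAP and the matching lower bound. Section 6 compares it with other searches and discusses its limitations.

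## 2 Strong lensing

We work with $N$ positive frequency bins and $M$ events. In geometric optics, the waveform of image $j$ follows from the waveform $h$ of the first image as [2]

$$
(L_jh)(f)=\sqrt{\mu_j}\,e^{-2\pi i f\delta t_j+i\varphi_j}\,h(f),\qquad L_1=1. \tag{1}
$$

Here $\mu_j$ is the relative magnification and $\varphi_j\in\{0,\pi/2,\pi,3\pi/2\}$ is the relative Morse phase. The delay $\delta t_j$ is counted after aligning the data segments, and ranges over less than one segment length.

## 3 Null stream of the joint network

We regard the whitened data of all events as one real vector $d$, normalized so that the noise $n$ is a standard Gaussian vector. The signal of event $j$ is $F_j(\omega_j)h_j$. The linear map $F_j$ contains the antenna patterns, the delays between detectors and the whitening. It depends smoothly on $g$ geometric parameters $\omega$, and we take it to be injective. We treat two cases together.

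- **General polarization** ($P=2$, $g=2$). The waveform $h=(h_+,h_\times)$ is arbitrary and $\omega$ is the sky position.
- **Elliptical polarization** ($P=1$, $g=4$). The ratio $h_\times/h_+$ is a complex constant, which is included in $\omega$. The waveform is one function with arbitrary amplitude and phase evolution.

Let $\theta$ collect $\omega$ and the lensing parameters. It has $k=g+2(M-1)$ continuous components and lies in a compact search range $\Theta$. Lensed images give

$$
d=F_\theta h+n,\qquad F_\theta h=\big(F_1(\omega)L_1h,\dots,F_M(\omega)L_Mh\big). \tag{2}
$$

Let $V_\theta$ be the range of $F_\theta$, and $Q_\theta$ the projector onto its orthogonal complement. The *null stream* [12, 20, 21] and the *signal stream* are

$$
z_\theta=Q_\theta d,\qquad s_\theta=d-z_\theta. \tag{3}
$$

At the true $\theta$ we have $z_\theta=Q_\theta n$. The null energy $|z_\theta|^2$ then fluctuates by an amount of order $\sqrt N$, which hides small residuals. However, $z_\theta$ is also independent of $s_\theta$. We may therefore use the signal stream to select a few directions in the null space, without biasing the noise in those directions.

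Below, $\Pi_Y$ is the orthogonal projector onto a subspace $Y$, and $Y\ominus Y'$ is the orthogonal complement of $Y'$ in $Y$.

## 4 Conditional null stream detection statistic

Let $\mathcal H$ be a template family that forms a smooth embedded $\ell$-dimensional manifold in waveform space. We require it to be closed under the maps (1), and each template to be non-zero in two adjacent bins. A template and its image then determine the lensing parameters uniquely.

For $\theta\in\Theta$ and $h\in\mathcal H$, we define two tangent spaces at the signal $F_\theta h$. The space $T$ is obtained by varying every $\omega_j$ and every $h_j\in\mathcal H$ independently. Its subspace $T_Z$ is obtained by varying only $\theta$ and the common $h\in\mathcal H$. We set

$$
\mathcal N=T\ominus T_Z,\qquad A=Q_\theta T_Z,\qquad B=Q_\theta T\ominus A,\qquad U=V_\theta\oplus A. \tag{4}
$$

The space $\mathcal N$ contains the ways in which similar but unrelated events differ from lensed images. An error in $\theta$ leaves a residual in $A$. A residual in $B$ cannot be removed, to first order, by any change of waveform or of $\theta$. Note that $U=V_\theta+T_Z$ and $T\subset U\oplus B$.

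Choose orthonormal bases of $\mathcal N$, $A$ and $B$, and let $y$, $a$ and $b$ be the coordinates of $d$ along them. Let $\Gamma$ be the matrix of inner products between the bases of $\mathcal N$ and $B$. Since $\mathcal N\subset U\oplus B$,

$$
y=\Gamma b+t, \tag{5}
$$

where $t$ depends only on $\Pi_Ud$, that is, on $s_\theta$ and $a$.

Fix a level $0<\alpha<1$ and a loose threshold $u$. For each trial $\theta$, the search takes three steps.

1. From a finite bank in $\mathcal H$, select the template that minimizes $|s_\theta-F_\theta h|$. Build the spaces (4) at this template.
2. With $\xi$ an auxiliary standard Gaussian vector, compute

$$
p_\theta=\Pr\nolimits_\xi\big(|\Gamma\xi+t|\ge|y|\big). \tag{6}
$$

3. Retain $\theta$ if $p_\theta\ge\alpha$, if $|a|\le u$, and if $\langle z_\theta,x'\rangle\le u|x'|$ for every $x'$ in a fixed bank of $N_G$ single-event signals, padded with zeros.

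The events are accepted as a lensing candidate if some $\theta$ is retained. The last condition in step 3 says that the null stream contains no loud matched-filter trigger. Eq. (6) is the tail of a quadratic form in a few Gaussian variables, and reduces to a one-dimensional integral [22].

**Result 1.** *Let the data be given by Eq. (2), with $\theta\in\Theta$ and any waveform $h$, in $\mathcal H$ or not. Then $\Pr(p_\theta<\alpha)\le\alpha$, and $p_\theta$ is exactly uniform if $B\ne\{0\}$ throughout the bank. The true $\theta$ is retained with probability at least*

$$
1-\alpha-N_Ge^{-u^2/2}-\Pr(\chi^2_k>u^2). \tag{7}
$$

*Proof.* Condition on $s_\theta$. This fixes the template and the spaces (4), while $z_\theta$ remains standard Gaussian in the null space. Since $A$ and $B$ are orthogonal subspaces of the null space, $a$ and $b$ are independent standard Gaussian vectors.

Now condition also on $a$, which fixes $t$. By Eq. (5), $|y|$ has the law of $|\Gamma\xi+t|$. A vector of $B$ is orthogonal to $T_Z$, so if it is also orthogonal to $\mathcal N$, it is orthogonal to $Q_\theta T$ and vanishes. Hence $B\neq\{0\}$ implies $\Gamma\ne0$, so the law is continuous and $p_\theta$ is uniform. If $B=\{0\}$, then $p_\theta=1$.

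Finally, $\dim A\le k$, and each $\langle z_\theta,x'\rangle/|x'|$ is a centred Gaussian with variance at most one. A union bound gives (7). ∎

Eq. (7) bounds the efficiency at every SNR. It also makes the retained set a confidence region for the sky position and the lensing parameters, valid for any waveform.

## 5 False alarm probability

### 5.1 Setting and result

We model unrelated events by

$$
d=\rho x+n,\qquad x=\big(F_1(\omega_1)h_1,\dots,F_M(\omega_M)h_M\big),\qquad h_j\in\mathcal H, \tag{8}
$$

where $\rho$ sets the overall SNR. As the parameters range over an open set, $x$ ranges over a set $X$. Let $Z$ be the set of $x\in X$ that lie in some $V_\theta$, which are the exact chance coincidences. We make three assumptions.

- **(A1)** Each event is localized by its own null stream. That is, for $x\in X$, the noiseless null stream of event $j$, as a function of the trial $\omega$ in the search range, vanishes at $\omega_j$ only and has an injective derivative there.
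- **(A2)** Every coincidence in $Z$ has its $\theta$ in the interior of $\Theta$.
- **(A3)** The population has a continuous density $\lambda(x)$ with compact support $K\subset X$. Volumes are those induced by the data space.

Assumption (A1) calls for at least three detectors per event. The population must also avoid degenerate configurations, such as sources in the plane of a three-detector network.

We will see that on $Z$ both $\mathcal N$ and $B$ have dimension

$$
r=(M-1)(\ell+g-2), \tag{9}
$$

and that the singular values $\gamma_i$ of $\Gamma$ lie in $(0,1]$. A pair of non-spinning binaries has $r=7$ in either polarization case.

For $\zeta\in Z$ and $\epsilon\ge0$, using the spaces (4) at $\zeta$, define

$$
\mathcal A_\epsilon=\Big\{(y,b):\ \Pr\nolimits_\xi\big(|\Gamma\xi+y-\Gamma b|\ge|y|-\epsilon\big)\ge\alpha-\epsilon\Big\},
$$

$$
\mathcal V(\zeta)=\int_{\mathcal N}\Pr\big[\text{the coordinates }(y,b)\text{ of }w+n\text{ lie in }\mathcal A_0\big]\,dw. \tag{10}
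$$

Let $\beta_r$ be the volume of the unit $r$-ball, $c_r$ the $1-\alpha$ quantile of $\chi^2_r$, and $\Phi$ the normal distribution function. With $\xi_1$ a standard normal variable, put

$$
\gamma=\prod_i\gamma_i,\qquad \mathcal V_0=\beta_rc_r^{r/2},\qquad \mathcal V_1=\beta_r\,\mathbb E\big[\Phi^{-1}(1-\alpha)+\xi_1\big]_+^r,\qquad I[f]=\int_Z\lambda f\,d\zeta .
$$

A *search* is any family of acceptance probabilities $\phi_\rho(d)\in[0,1]$. We call it *waveform independent* if its efficiency tends to $1-\alpha$ along every sequence of lensed signals that stays within a bounded distance of $\rho\zeta$, for every $\zeta\in Z\cap K$. This is a weak requirement, because such signals have a mismatch of only $O(\rho^{-2})$ with the model.

For the search of Section 4, we take $u=\log\rho$ and $\eta=\rho^{-2/3}$. The template bank is $\rho$ times an $\eta$-net of the waveforms $h_1$ occurring in $K$. The bank of step 3 is an $\eta$-net of the single-event signals in $K$. Both have size polynomial in $\rho$. The spacing $\eta$ is asymptotically much coarser than the width $\rho^{-1}$ of a posterior.

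**Result 2.** *Assume (A1)–(A3) and let $\rho\to\infty$.*

*(a) The search of Section 4 is waveform independent, and*

$$
\rho^r\,\mathrm{FAP}\to I[\mathcal V],\qquad \mathcal V_0\le\mathcal V\le\mathcal V_0/\gamma. \tag{11}
$$

*(b) Every waveform independent search has $\liminf\rho^r\,\mathrm{FAP}\ge I[\mathcal V]$.*

*(c) Every search whose efficiency on each model signal $\rho\zeta$ is asymptotically at least $1-\alpha$ has $\liminf\rho^r\,\mathrm{FAP}\ge I[\mathcal V_0]$.*

*(d) Every search whose efficiency is asymptotically at least $1-\alpha$ along all the sequences above has $\liminf\rho^r\,\mathrm{FAP}\ge I[\mathcal V_1/\gamma]$.*

Parts (a) and (b) show that the search is optimal. It does not use $\lambda$, so it is optimal for all populations supported in $K$ at once. Part (c) also covers searches that know the waveform model exactly. By (d), allowing the efficiency to exceed $1-\alpha$ for some waveforms gains at most the factor $\mathcal V_0/\mathcal V_1$, which depends only on $r$ and $\alpha$.

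### 5.2 Geometry near a coincidence

By (A1) and the injectivity of $F_j$, the signal $x$ determines all $\omega_j$ and $h_j$. If $x\in V_\theta$, then $\omega_j=\omega$ and $h_j=L_jh_1$. Each $\zeta\in Z$ therefore equals $F_{\theta_0}h_0$ for a unique pair $(\theta_0,h_0)$.

Suppose that a variation $(\delta\omega_j,\delta h_j)$ at $\zeta$ produces a vector in $V_{\theta_0}$. Applying the single-event null projectors and using (A1) gives $\delta\omega_j=0$. Injectivity then gives $\delta h_j=L_j\delta h_1$. Hence

$$
T\cap V_{\theta_0}=F_{\theta_0}T_{h_0}\mathcal H\subset T_Z. \tag{12}
$$

The same argument shows that only the zero variation produces the zero vector, at any point of $X$. After shrinking $X$ to a small neighbourhood of $K$, it is thus an embedded manifold of dimension $M(\ell+g)$. The vectors $h$ and $ifh$ are independent over the reals, so $Z$ is a submanifold of dimension $\ell+k$. This gives $\dim\mathcal N=r$.

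Let $J=\partial_\theta F_\theta h_0$ at $\theta_0$. By (12), the map $(w,\vartheta)\mapsto Q_{\theta_0}(w-J\vartheta)$ is a bijection from $\mathcal N\times\mathbb R^k$ onto $A\oplus B$, and it sends $\{0\}\times\mathbb R^k$ onto $A$. Hence $\dim B=r$ and $\Gamma$ is invertible. By compactness, the inverses are uniformly bounded near $Z\cap K$.

Again by compactness, if $x\in K$ and $|Q_\theta x|$ is small, then $x$ is close to a coincidence and $\theta$ is close to its parameters. In normal coordinates around $Z$ we may then write

$$
x=\zeta+w/\rho+O(\sigma^2),\qquad \theta=\theta_0+\vartheta/\rho,\qquad \sigma=(|w|+|\vartheta|)/\rho, \tag{13}
$$

with $w\in\mathcal N$. The volume element is $dx=\rho^{-r}[1+O(|w|/\rho)]\,d\zeta\,dw$. Expanding $Q_\theta x=Q_\theta(x-F_\theta h_0)$ gives

$$
\rho\,Q_\theta x=Q_{\theta_0}(w-J\vartheta)+O(\rho\sigma^2),\qquad\text{and so}\qquad \sigma=O(|Q_\theta x|). \tag{14}
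$$

### 5.3 Lower bounds

Write $\mathbb E_m$ for the expectation when $d=m+n$. We need a conditional form of the Neyman–Pearson lemma [13, 16].

**Lemma.** *Let $Y$ be a subspace, and $\Lambda$ a measure for which $\mathcal B(d)=\int e^{\langle d,m\rangle-|m|^2/2}\Lambda(dm)$ is finite. Suppose that $\psi^*=\mathbf 1\{\mathcal B(d)\le q(\Pi_Yd)\}$ satisfies $\mathbb E_0[\psi^*\mid\Pi_Yd]=1-\alpha$. Then $\psi^*$ minimizes $\int\mathbb E_m\psi\,\Lambda(dm)$ among all $0\le\psi\le1$ with $\mathbb E_m\psi=1-\alpha$ for every $m\in Y$.*

*Proof.* For such a $\psi$, the function $e^{-|v|^2/2}\big(\mathbb E_0[\psi\mid\Pi_Yd=v]-1+\alpha\big)$ on $Y$ has a vanishing Laplace transform, so it vanishes almost everywhere. Also $(\psi-\psi^*)(\mathcal B-q)\ge0$ pointwise. Averaging first at fixed $\Pi_Yd$ gives $\mathbb E_0[\psi\mathcal B]\ge\mathbb E_0[\psi^*\mathcal B]$, which is the claim. ∎

Take $\Lambda$ to be the Lebesgue measure on $\mathcal N$, so that $\mathcal B\propto e^{|y|^2/2}$. For $Y=U$, the minimizer is the indicator of $\mathcal A_0$ and the minimum is $\mathcal V$. For $Y=\{0\}$, the minimizer is $\mathbf 1\{|y|^2\le c_r\}$ and the minimum is $\mathcal V_0$. Thus $\mathcal V\ge\mathcal V_0$. The test $\mathbf 1\{|b|^2\le c_r\}$ satisfies the constraint for $Y=U$, and its integral is $\mathcal V_0/\gamma$ by Fubini's theorem. This proves the inequalities in (11).

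Now consider any search, and set $\psi_\rho(v)=\phi_\rho(\rho\zeta+v)$. By (13), $\rho^r\,\mathrm{FAP}$ is at least the integral over $\zeta\in Z\cap K$ of

$$
\int_{|w|\le u}[\lambda(\zeta)+o(1)]\;\mathbb E_{w+o(1)}\psi_\rho\;dw. \tag{15}
$$

Fix $\zeta$, and take a subsequence along which (15) tends to its lower limit. By weak-* compactness, there is a further subsequence and a function $0\le\psi\le1$ such that $\mathbb E_m\psi_\rho\to\mathbb E_m\psi$ for all $m$. Shifting $m$ by $o(1)$ changes these expectations by $o(1)$. By Fatou's lemma, the lower limit of (15) is at least $\lambda(\zeta)\int_{\mathcal N}\mathbb E_w\psi\,dw$.

Every $m\in U$ has the form $F_{\theta_0}h'+J\vartheta$ for some waveform $h'$, and

$$
F_{\theta_0+\vartheta/\rho}(\rho h_0+h')=\rho\zeta+m+O(1/\rho)
$$

is a lensed signal. The three cases now follow.

- In case (b), $\mathbb E_m\psi=1-\alpha$ on $U$. The lemma gives $\int\mathbb E_w\psi\,dw\ge\mathcal V$.
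- In case (c), $\mathbb E_0\psi\ge1-\alpha$. Scaling $\psi$ down to equality and taking $Y=\{0\}$ gives the bound $\mathcal V_0$.
- In case (d), the Neyman–Pearson lemma for the means $\Pi_Uw$ and $w$ gives $\mathbb E_w\psi\ge\Phi\big(\Phi^{-1}(1-\alpha)-|\Gamma^Tw|\big)$. This integrates to $\mathcal V_1/\gamma$.

Fatou's lemma in $\zeta$ completes the proof of (b), (c) and (d).

### 5.4 Upper bound

We first control the noise. Choose the bases of $\mathcal N$, $A$ and $B$ smoothly on finitely many patches of $Z$ near $K$. Let $\mathcal E$ be the event that $|\langle n,v\rangle|\le u$ for all of the following vectors $v$:

- $Q_\theta x'$, for $\theta\in\Theta$ and $x'$ a single-event signal in $K$;
- $F_\theta h$ and its first derivatives, for $\theta\in\Theta$ and $h$ in a compact neighbourhood in $\mathcal H$ of the waveforms in $K$;
- the basis vectors and their first derivatives.

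For a Lipschitz family of vectors with a compact finite-dimensional parameter set, Dudley's bound and the Borell–TIS inequality give $\Pr(\sup|\langle n,v\rangle|>u)\le Ce^{-u^2/C}$ [23]. The constant depends on the parameter set and on the norms and Lipschitz constants of the vectors, but not otherwise on $N$. Hence $\Pr(\mathcal E^c)=o(\rho^{-r})$.

Suppose that $x\in K$, that $\mathcal E$ holds and that $\theta$ is retained. All estimates below are uniform.

*Distance to $Z$.* Approximate each component of $x$ by a member of the bank of step 3, and add the resulting inequalities. This gives $\rho\,[\,|Q_\theta x|^2-O(\eta)\,]\le O(u)$. Thus $|Q_\theta x|=o(1)$, and Eqs. (13) and (14) apply with $\sigma=o(1)$.

*The selected template.* Call it $\rho\hat h$. The bank contains some $\rho h'$ with $|h'-h_0|=O(\sigma+\eta)$. Put $\Delta=F_\theta(\hat h-h')$. Since $\hat h$ fits at least as well as $h'$,

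$$
\rho|\Delta|^2\le2\rho\langle x-F_\theta h',\Delta\rangle+2\langle n,\Delta\rangle\le O\big(\rho(\sigma+\eta)+u\big)\,|\Delta|.
$$

Therefore $\hat\zeta=F_\theta\hat h$ is a point of $Z$ within $O(\sigma+\eta)$ of $\zeta$.

*The coordinates.* Hats denote quantities computed from $d$ with the spaces at $\hat\zeta$. Let $y$, $a$ and $b$ now be the coordinates of $w+n$ at $\zeta$. The space $T_Z$ at $\hat\zeta$ contains $\hat\zeta$, since $\mathcal H$ is closed under rescaling. It also contains $\zeta-\hat\zeta$ up to $O(|\zeta-\hat\zeta|^2)$. The large vector $\rho\zeta$ thus contributes only $O(\rho(\sigma+\eta)^2)$ to $\hat y$. Using (13) for $\hat y$, and (14) for $\hat a$ and $\hat b$, we find

$$
\hat y=y+O(\epsilon_1),\quad \hat b=b+O(\epsilon_1),\quad \hat a=a-\Pi_AJ\vartheta+O(\epsilon_1),\quad \hat\Gamma=\Gamma+O(\sigma+\eta), \tag{16}
$$

where $\epsilon_1=\rho(\sigma+\eta)^2+u(\sigma+\eta)$.

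Because $\|\hat\Gamma\|\le1$, the condition $p_\theta\ge\alpha$ implies $|\hat y|\le|\hat t|+O(1)$. Moreover $\hat y=w+O(u+\epsilon_1)$ and $\hat t=(1-\Gamma\Gamma^T)w+O(u+\epsilon_1)$. It follows that $\gamma_{\min}^2|w|=O(u+\epsilon_1)$. The condition $|\hat a|\le u$ then gives $|\vartheta|=O(u+\epsilon_1)$.

Together these give $\rho\sigma\le O(u)+o(\rho\sigma)$. Hence $\rho\sigma=O(u)$ and $\epsilon_1=O(\rho^{-1/3})$. Insert (16) in (6) and discard the event $|\xi|>u$. We conclude that, on $\mathcal E$,

$$
\text{acceptance implies}\quad |w|=O(u)\quad\text{and}\quad (y,b)\in\mathcal A_{\epsilon_\rho}, \tag{17}
$$

for some deterministic $\epsilon_\rho\to0$. This condition no longer involves the trial $\theta$ or the template.

*Integration.* Let $\mathcal V^\epsilon$ be the integral (10) with $\mathcal A_\epsilon$ in place of $\mathcal A_0$. Write $b=\Gamma^Ty+\xi'$. The Gaussian vector $\xi'$ is independent of $y$ and does not depend on $w$, so

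$$
\mathcal V^\epsilon=\mathbb E\,\mathrm{vol}\{y:(y,\Gamma^Ty+\xi')\in\mathcal A_\epsilon\}.
$$

For $\epsilon\le\alpha/2$, every $y$ in this set obeys $\gamma_{\min}^2|y|\le|\xi'|+O(1)$, by the argument just used. Thus $\mathcal V^\epsilon$ is uniformly bounded. As $\epsilon\downarrow0$, the sets $\mathcal A_\epsilon$ decrease to $\mathcal A_0$, and $\mathcal V^\epsilon$ decreases to $\mathcal V$. Integrating (17) over the population and using dominated convergence gives $\limsup\rho^r\,\mathrm{FAP}\le I[\mathcal V]$.

*Waveform independence.* Result 1 shows that the efficiency is at least $1-\alpha-o(1)$. For the reverse inequality, let $\rho\zeta+e\in V_{\theta'}$ with $e$ bounded. Then $Q_{\theta'}e=-\rho Q_{\theta'}\zeta$, and (14) gives $\theta'-\theta_0=O(1/\rho)$ and $\Pi_Be=O(1/\rho)$.

Apply (17) with $x=\zeta$ and with $n+e$ as the noise, for which $\mathcal E$ still holds with probability tending to one. Along any subsequence on which $e$ converges, $b$ has limiting mean zero and is independent of $t$. The probability of $\mathcal A_{\epsilon_\rho}$ therefore tends to $1-\alpha$. So the search is waveform independent, and part (b) turns the upper bound into the limit (11). ∎

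These arguments are pointwise on $Z$. They hold equally when $\alpha$ is a continuous function of $\theta$ and the selected template, bounded away from 0 and 1. Lens and population priors can be included in this way.

## 6 Comparison with other searches and outlook

Throughout this section we assume (A1)–(A3) and $I[1]>0$.

### 6.1 The null energy of the data

Ref. [12] proposes to use the null energy of the noisy data. Take $d=\rho\zeta+v$ with $v$ fixed. By (14), the minimizing $\theta$ is within $O(1/\rho)$ of $\theta_0$, and minimizing over it removes the component of $v$ in $A$. Hence

$$
\min_\theta|z_\theta|^2\to|\Pi_{U^\perp}v|^2. \tag{18}
$$

The same holds for each single event, with a space $U_j$ in place of $U$. The joint energy minus the individual energies thus tends to $|\Pi_Yv|^2$, where $Y=(\bigoplus_jU_j)\ominus U$ has dimension $\nu=(M-1)(2PN+g-2)$. The joint energy alone corresponds to $Y=U^\perp$ and a larger $\nu$. In both cases $B\subset Y\subset U^\perp$, and efficiency $1-\alpha$ requires the limiting threshold $c_\nu$.

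By Fubini's theorem, the counterpart of (10) is $\beta_r\gamma^{-1}\,\mathbb E[c_\nu-\chi^2_{\nu-r}]_+^{r/2}$. For $r\ge2$, Fatou's lemma, Jensen's inequality and (11) give

$$
\liminf_{\rho\to\infty}\frac{\mathrm{FAP}_{\text{null energy}}}{\mathrm{FAP}}\ \ge\ \left[\frac{c_\nu-\nu+r}{c_r}\right]_+^{r/2}. \tag{19}
$$

For $\alpha<1/2$, the gain grows as $N^{r/4}$.

As an example, take a pair with $P=2$, $r=7$ and 95% efficiency, and 4 s of data in a 500 Hz band. Then $\nu=8000$, $c_\nu\approx8209$ and $c_r\approx14.07$, so the gain exceeds $10^4$. The bound also applies to an ideal time-frequency cut that keeps all of $B$. If only $\nu=100$ dimensions survive the cut, then $c_\nu\approx124.3$ and the gain still exceeds 16.

### 6.2 Searches based on parameter estimation

By Result 2(c), exact knowledge of the waveform model improves on our FAP by at most the largest value of $1/\gamma$. This factor has an explicit bound.

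**Result 3.** *Take elliptical polarization, and let $\mathcal H$ be closed under constant phase shifts, as for dominant-mode binaries. Suppose that the noise curves of all detectors $D$ in all events satisfy $1\le S_D(f)/[k_DS(f)]\le\kappa$, for some constants $k_D$ and a common curve $S$. Then*

$$
\frac1\gamma\le\left[\frac{(1+\kappa)^2}{4\kappa}\right]^{r/2}. \tag{20}
$$

*Proof.* Work with unwhitened data, so that $T$, $T_Z$ and $U$ do not depend on the noise. First use the inner product defined by the curves $k_DS$.

In detector $D$ the signal is $R_De^{-2\pi if\tau_D}h_0$, where the constants $R_D$ and $\tau_D$ include the lensing factors. A vector of $T$ has components

$$
e^{-2\pi if\tau_D}\big[\delta R_D\,h_0-2\pi if\,\delta\tau_DR_Dh_0+R_D\,\delta h_{j(D)}\big],\qquad \delta h_j\in T_{h_0}\mathcal H.
$$

Its projection onto $V_{\theta_0}$ has the waveform $\sum_Dk_D^{-1}R_D^*[\cdots]\big/\sum_Dk_D^{-1}|R_D|^2$. This is a real linear combination of $h_0$, $ih_0$, $ifh_0$ and the $\delta h_j$, all of which are tangent to $\mathcal H$. The projection therefore maps $T$ into $T_Z$. If $w\in T$ is orthogonal to $T_Z$, then $|\Pi_{V_{\theta_0}}w|^2=\langle w,\Pi_{V_{\theta_0}}w\rangle=0$. So $T/T_Z$ and $U/T_Z$ are orthogonal in the quotient by $T_Z$.

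The ratio of the true squared norm to this reference one lies in $[1/\kappa,1]$, and the same holds in the quotient. Wielandt's inequality [24] states that, under such a change of inner product, orthogonal vectors acquire a cosine of at most $(\kappa-1)/(\kappa+1)$. For a unit vector $w\in\mathcal N$, this gives $|\Pi_Bw|^2=1-|\Pi_Uw|^2\ge4\kappa/(1+\kappa)^2$. Each $\gamma_i^2$ obeys the same bound. ∎

For $\kappa=1$, waveform independence costs nothing at leading order, whatever the orientations and relative sensitivities of the detectors. No method, joint PE included, then has a lower limiting FAP at the same efficiency for each source. For $r=7$, the bound (20) is about 1.15 at $\kappa=1.5$ and about 1.51 at $\kappa=2$.

In either polarization case, when $\gamma<1$ the standard model-based statistics lose their efficiency under small waveform errors. For $d=\rho\zeta+v$, the maximum likelihood signal is $\rho\zeta+\Pi_Tv+o(1)$. By (18), its minimized joint null energy tends to $|\Gamma^Ty|^2$, where $y$ gives the coordinates of $v$ along $\mathcal N$. This is the statistic of [12] with the posterior mean replaced by the minimum. Likewise, twice the log ratio of the maximized unlensed and lensed likelihoods tends to $|y|^2$.

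If $\gamma<1$, then $\mathcal N$ is not orthogonal to $U=V_{\theta_0}+T_Z$, so some $e\in V_{\theta_0}$ has $\Pi_{\mathcal N}e\ne0$. The signal $\rho\zeta+e$ is exactly lensed, and its mismatch with the model is $O(\rho^{-2})$. Yet at any fixed threshold, scaling up $e$ makes the limiting efficiency of both statistics arbitrarily small. Our search retains the same signals with the probability guaranteed by (7).

### 6.3 Outlook

Result 1 holds at any SNR, but assumes stationary Gaussian noise with a known spectrum and a known detector response. Note that $p_\theta$ tests the lensed hypothesis. The significance of a candidate against chance coincidence is set by the FAP.

Result 2 and the numerical factors above are high-SNR limits, in which all $r$ parameter differences are resolved and the unrelated events are described by $\mathcal H$. We have performed no injections, and these factors are not predictions for events near the detection threshold. An injection study is needed to measure how quickly the limits are approached, how much the scan over $\theta$ costs, and how non-Gaussian noise affects Eq. (7).
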